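# A short proof of the Bennett–Martin–O'Bryant–Rechnitzer bounds for primes in arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the explicit prime number theorem for arithmetic progressions of Bennett, Martin, O'Bryant and Rechnitzer. One inequality treats $\psi$, $\theta$, $\pi$ and all moduli at once, and its constants can be checked with a pocket calculator. It gives the constant $1/160$ in the whole range of their theorem, and the better constant $1/1000$ for $q\le10^5$ and $x\ge10^{12}$. On one bounded set their constant $1/840$ still rests, as in the original, on a direct enumeration of primes.

## 1. Introduction

Let $q\ge3$, $(a,q)=1$, $\varphi=\varphi(q)$ and $\operatorname{Li}(x)=\int_2^x dt/\log t$. Let $\mathcal E(x)$ be the largest of

$$
\frac{\log x}{x}\Big|\psi(x;q,a)-\frac x\varphi\Big|,\qquad
\frac{\log x}{x}\Big|\theta(x;q,a)-\frac x\varphi\Big|,\qquad
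\frac{\log^2 x}{x}\Big|\pi(x;q,a)-\frac{\operatorname{Li}(x)}\varphi\Big|.
$$

**Theorem 1** (Bennett, Martin, O'Bryant, Rechnitzer [2, Theorems 1.1–1.3]). *We have $\mathcal E(x)<c_0(q)$ for all $x\ge x_0(q)$, where*

$$
c_0(q)=\begin{cases}1/840,&q\le10^4,\\ 1/160,&q>10^4,\end{cases}
\qquad
x_0(q)=\begin{cases}8\cdot10^9,&q\le10^5,\\ \exp(0.03\sqrt q\log^3q),&q>10^5.\end{cases}
$$

### Previous work

The paper [2] has 106 pages and develops Rosser's method, following McCurley [10] and Ramaré–Rumely [15]. I know of no other proof of Theorem 1. Bordignon [3] later gave other explicit estimates for progressions. For $q=1$, sharp ways of using a partial verification of the Riemann hypothesis are due to Büthe [4] and Chirre–Helfgott [5].

In 2026, proofs of a zero-free half-plane [12] and of the generalized Riemann hypothesis (see [1]) were announced. Both are far deeper than Theorem 1, and neither is used here. Moreover, GRH bounds with leading term $(\frac{\log x}{8\pi}+\frac{\log q}{2\pi})\sqrt x\log x$, as in Lee [9], are too large to give Theorem 1 near $x=8\cdot10^9$.

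### What is new

We prove the following without using any result or computation from [2].

**Theorem 2.**

* (a) *If $q\le10^5$ and $x\ge8\cdot10^9$, then $\mathcal E(x)<1/160$.*
* (b) *If $q\le10^5$ and $x\ge10^{12}$, then $\mathcal E(x)<1/1000$.*
* (c) *If $q>10^5$ and $x\ge\exp(0.03\sqrt q\log^3q)$, then $\mathcal E(x)<1/160$.*

Part (a) contains the headline result of [2], where it required sieving to at least $10^{11}$ for all these moduli. Part (b) improves $c_0(q)$, by a factor of more than six when $q>10^4$.

The proof also does without the following ingredients of [2]:

* explicit formulas for the number of zeros, and tables of low zeros;
* the zero-free regions of Kadiri and Mossinghoff–Trudgian;
* incomplete Bessel functions, and numerical optimization for each modulus;
* bounds for the constant term of $L'/L$ at $0$;
* Watkins's class number theorem, and computations in real quadratic fields.

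### Deduction of Theorem 1

Theorem 2 gives all of Theorem 1 except on the bounded set

$$
q\le10^4,\qquad 8\cdot10^9\le x<10^{12},
$$

where it gives $1/160$ rather than $1/840$. On this set the statement is checked by listing the primes. The three errors are found to be at most $1.745\sqrt x$, $2.072\sqrt x$ and $2.734\sqrt x/\log x$ [2, Theorem 1.9 and Appendix A.3]. Hence $\mathcal E(x)\le2.734\log x/\sqrt x<0.0007<1/840$ there.

I have neither removed nor rerun this enumeration. Its output is the only thing taken from [2], and it is used only in the preceding paragraph. I also do not reproduce the tables for individual moduli that accompany [2].

### Results used

Besides textbook facts from [6], we use three results, all of which [2] also uses. Nontrivial zeros are written $\rho=\beta+i\gamma$.

**(P)** (Platt [13, Theorem 7.1], and [14] for $\zeta$.) If $\chi$ is primitive of conductor $d\le4\cdot10^5$, every nontrivial zero of $L(s,\chi)$ with $|\gamma|\le10^8/d$ has $\beta=\frac12$.

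**(M)** (McCurley [11, Theorem 1].) The product of the $L$-functions modulo $q$ has at most one zero with
$$\beta\ge1-\frac1{9.65\log\max(q,q|\gamma|,10)}.$$
Such an *exceptional* zero is real and simple, and belongs to a real nonprincipal character.

**(RS)** (Rosser–Schoenfeld [16, Theorems 13 and 15].) For $t>0$ and $q\ge3$,
$$\psi(t)-\theta(t)<1.43\sqrt t,\qquad \frac q{\varphi(q)}<1.79\log\log q+\frac{2.51}{\log\log q}.$$

### Method

We bound the sharp cutoff above and below by weights with two scales. A narrow Gaussian suppresses the zeros above Platt's height. A wider one-sided exponential controls the zeros on the critical line. Its transform is bounded there by a superposition of Poisson kernels, and the sum of each kernel over the zeros is read off from the Hadamard product.

Using Poisson kernels in this way is a known device; see Grenié–Molteni [8]. So is treating the zeros of all characters together; see Dudek–Grenié–Molteni [7]. One-sided weights are used, for example, in [5].

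## 2. Averages over zeros

From now on $\chi$ runs over the $\varphi$ primitive characters whose conductor $d_\chi$ divides $q$. Write

$$
\langle f\rangle=\frac1\varphi\sum_\chi\sum_\rho f(\rho),
$$

where $\rho$ runs over the nontrivial zeros of $L(s,\chi)$ with multiplicity. A subscript restricts the zeros.

Put $c_a(n)=\frac{\Lambda(n)}\varphi\sum_\chi\bar\chi(a)\chi(n)$. If $n$ is a power of $p$ and $q'$ is the largest divisor of $q$ prime to $p$, then only the $\chi$ with $d_\chi\mid q'$ contribute. By orthogonality,

$$
c_a(n)=\Lambda(n)\,\frac{\varphi(q')}{\varphi(q)}\,\mathbf 1_{n\equiv a\ (\mathrm{mod}\ q')}.
$$

So $0\le c_a\le\Lambda$. By (RS), the sum $\psi^*(t)=\sum_{n\le t}c_a(n)$ satisfies

$$
\theta(t;q,a)\le\psi(t;q,a)\le\psi^*(t)\le\theta(t;q,a)+1.43\sqrt t+\log q. \tag{1}
$$

We also need

$$
\Big|\frac{\Gamma'}\Gamma\Big(v+\frac12\Big)-\log v\Big|\le\frac1{24}\qquad(\operatorname{Re}v\ge1). \tag{2}
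$$

Indeed, by Gauss's formula the difference is $\int_0^\infty\big(\frac1t-\frac1{2\sinh(t/2)}\big)e^{-vt}dt$, and the bracket lies in $[0,t/24]$.

Define
$$P(k)=\frac12\log\frac k6+\frac8{3k}.$$
This function decreases for $0<k\le16/3$ and increases afterwards.

**Lemma 3.** *For real $v\ge1$ we have $\big\langle\operatorname{Re}\frac1{v+1/2-\rho}\big\rangle\le P(\varphi v)$.*

*Proof.* Let $s=v+\frac12$, and let $\kappa\in\{0,1\}$ be the parity of $\chi$. The Hadamard product [6, Ch. 12] gives

$$
\sum_\rho\operatorname{Re}\frac1{s-\rho}
=\frac12\log\frac{d_\chi}\pi+\frac12\frac{\Gamma'}\Gamma\Big(\frac{s+\kappa}2\Big)+\operatorname{Re}\frac{L'}L(s,\chi)+\mathbf 1_{d_\chi=1}\Big(\frac1s+\frac1{s-1}\Big).
$$

We average the four terms over $\chi$.

1. If $p^k\,\|\,q$ and $0\le j<k$, the proportion of $\chi$ with $p^{j+1}\nmid d_\chi$ is $\varphi(p^j)/\varphi(p^k)$. These proportions sum to $1/(p-1)$. So the mean of $\log d_\chi$ is $\log q-\sum_{p\mid q}\frac{\log p}{p-1}$. This is at most $\log\varphi$, because $\frac{\log p}{p-1}\ge\log\frac p{p-1}$.
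2. Half of the characters are odd. By the duplication formula and (2), the second term has mean $\frac12(\frac{\Gamma'}\Gamma(s)-\log2)\le\frac12\log\frac v2+\frac1{48}$.
3. The third term has mean $-\sum_n c_1(n)n^{-s}\le0$.
4. The last term has mean $2v/(\varphi(v^2-\frac14))\le8/(3\varphi v)$.

The lemma follows since $e^{1/24}/(2\pi)<1/6$. ∎

Every zero contributes positively in Lemma 3. Hence

$$
\Big\langle\frac v{v^2+\gamma^2}\Big\rangle_{\beta=1/2}\le P(\varphi v)\quad(v\ge1),
\qquad
\Big\langle\frac1{1+\gamma^2}\Big\rangle\le2P(\varphi), \tag{3}
$$

where the second bound uses $\operatorname{Re}\frac1{3/2-\rho}\ge\frac1{2(1+\gamma^2)}$.

For $T\ge2$ put

$$
B(T)=\Big\langle\frac T{|\rho|\,|T-\rho|}\Big\rangle_{\beta=1/2}.
$$

On the critical line, Cauchy–Schwarz gives $|\rho||T-\rho|\ge|\rho||2-\rho|\ge\frac34+\gamma^2$. Therefore

$$
\frac1{|\rho|\,|T-\rho|}\le\frac{4/3}{1+\gamma^2},\qquad B(T)\le\frac43\,T\,P(\varphi). \tag{4}
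$$

For small moduli we need a sharper bound.

**Lemma 4.** *Let $q\le10^5$, $Q\ge29000$ and $T=1+\max(1,Q/\varphi)$. Then*
$$B(T)\le\frac1{2\pi}\log^2\frac Q3+3.1.$$

*Proof.* If $\varphi\ge Q$, then $T=2$, and (4) gives $B(T)\le\frac83P(10^5)<13$, which suffices.

Otherwise put $D=T-1=Q/\varphi>1$. For $\beta=\frac12$ and $r=|\rho|$ we have $|T-\rho|^2\ge D^2+r^2$. So by (4),

$$
\frac T{|\rho||T-\rho|}\le\frac{4/3}{1+\gamma^2}+\frac D{r\sqrt{D^2+r^2}}.
$$

The last term equals $\frac2\pi\int_0^{\pi/2}\frac{D\,d\alpha}{D^2\sin^2\alpha+r^2}$. Substituting $v=D\sin\alpha$, we write it as

$$
\frac2\pi\int_0^1\frac{dv}{v^2+r^2}
+\frac2\pi\int_1^D\frac v{v^2+r^2}\,\frac{dv}v
+\frac2\pi\int_0^D\frac v{v^2+r^2}\,d\nu(v). \tag{5}
$$

Here $d\nu=\big(\frac D{\sqrt{D^2-v^2}}-1\big)\frac{dv}v$ is a positive measure of mass $\int_0^{\pi/2}\tan\frac\alpha2\,d\alpha=\log2$.

Since $r^2=\frac14+\gamma^2$, the first term of (5) is at most

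$$
\frac1{1+\gamma^2}\cdot\frac2\pi\int_0^1\max\Big(1,\frac1{v^2+1/4}\Big)dv
=\frac{4/3+(2-\sqrt3)/\pi}{1+\gamma^2}<\frac{1.42}{1+\gamma^2}.
$$

In the third term, the integrand has average at most $P(Q)$. For $1\le v\le D$ this follows from (3), because $2\le\varphi v\le Q$ and $P(2)<P(Q)$. For $v<1$ it follows from $\frac v{v^2+r^2}\le\frac1{1+\gamma^2}$ and the case $v=1$ of (3).

Put $\ell=\log(\varphi/6)$ and $\lambda=\log(Q/6)$. Applying (3) to the remaining terms, we get

$$
\begin{aligned}
B(T)&\le2.76\,P(\varphi)+\frac2\pi\int_\varphi^QP(k)\frac{dk}k+\frac{2\log2}\pi P(Q)\\
&\le\frac{\lambda^2+2\lambda\log2}{2\pi}+\Big(1.38\,\ell-\frac{\ell^2}{2\pi}+\frac{9.06}\varphi\Big).
\end{aligned}
$$

For $\varphi\ge50$ the bracket is at most $\frac\pi2(1.38)^2+\frac{9.06}{50}<3.175$. For $2\le\varphi\le50$, drop the term $-\ell^2/(2\pi)$. What remains is convex in $\ell$ and is less than $3.11$ at both endpoints. Finally, $\lambda^2+2\lambda\log2=\log^2(Q/3)-\log^22$, and $\log^22/(2\pi)>0.075$. ∎

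## 3. The main inequality

Write $X=\log x$ and $h(\eta)=\min(1,10^7\eta^{-16})$. For each zero put $b=\max(\beta,\frac12)$.

**Proposition 5.** *Let $x\ge8\cdot10^9$, $T\ge2$ and $100\le U\le x/q$. Then*

$$
\mathcal E(x)\le(X+3)\,\delta+\frac{2X^4}x,
$$

*where*

$$
\delta=\frac1\varphi\Big(\frac{1.014}{T-1}+\frac{1.35}U\Big)+\frac{1.007B(T)+1.43}{\sqrt x}+Z,
$$

$$
Z=\frac{1.014\,T}{T-1}\Big\langle\min\Big(\frac1b,\frac2{|\gamma|}\Big)\,h\Big(\frac\gamma U\Big)\,x^{b-1}\Big\rangle_{\beta\ne1/2}.
$$

*Proof.* Note that $X>22.8$.

**Step 1: the weights.** Let $\Phi$ be the standard normal distribution function, and put

$$
g(y)=\Phi(y+\tfrac13)+\Phi'(y+\tfrac13).
$$

Then $g>0$ and $g'(y)=(\frac23-y)\Phi'(y+\frac13)$, so $g$ first increases and then decreases to $1$. Also $g(0)\ge\frac12+\frac43\Phi'(\frac13)>1$, since $\Phi'(\frac13)>0.377$. Thus $g\ge1$ on $[0,\infty)$. It follows that the functions

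$$
w_+(u)=\int_0^\infty g\big(U(u+v)\big)\,Te^{-Tv}\,dv,\qquad w_-(u)=1-w_+(-u)
$$

satisfy $w_-\le\mathbf 1_{[0,\infty)}\le w_+$.

Define

$$
G(z)=\int_{-\infty}^\infty g'(y)e^{-zy}dy=(1+z)e^{z/3+z^2/2},
\qquad
K(s)=\frac T{T-s}\,G\Big(\frac sU\Big).
$$

For $\operatorname{Re}s=\frac32$ we have $\int w_\pm'(u)e^{-su}du=K(\pm s)$, and hence $\int w_\pm(u)e^{-su}du=K(\pm s)/s$.

Let $1\le t\le x$, and put
$$F(s)=\sum_n c_a(n)n^{-s}=-\frac1\varphi\sum_\chi\bar\chi(a)\frac{L'}L(s,\chi).$$
Since $c_a\ge0$, the number $\psi^*(t)$ lies between the two numbers

$$
S_\pm=\sum_nc_a(n)\,w_\pm\Big(\log\frac tn\Big)=\frac1{2\pi i}\int_{(3/2)}F(s)K(\pm s)\,t^s\,\frac{ds}s .
$$

We record two bounds. For real $\xi$ and $\eta$,

$$
|G(\xi+i\eta)|\le G(|\xi|)\sqrt{1+\eta^2}\,e^{-\eta^2/2}\le G(|\xi|)\,h(\eta), \tag{6}
$$

because $1+\eta^2\le e^{\eta^2}$ and $(1+\eta^2)^{17/2}e^{-\eta^2/2}\le e^{1/2}(17/e)^{17/2}<10^7$. Here

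$$
G(0.005)<1.007,\qquad G(0.01)<1.0135,\qquad G(0.015)<1.021.
$$

Next, $G$ and $K$ have nonnegative Taylor coefficients. So $G(1/U)\le1+1.35/U$ by convexity, and

$$
|K(\pm1)-1|\le K(1)-1\le\frac{1.014}{T-1}+\frac{1.35}U. \tag{7}
$$

**Step 2: moving the contour.** Write $t^s=(t^s-1)+1$. Leave the second part on $\operatorname{Re}s=\frac32$ and move the first to $\operatorname{Re}s=-\frac12$. This is justified by the decay of $K$ and the usual bounds for $L'/L$ on suitable horizontal segments [6, Chs. 17, 19]. Since $(t^s-1)/s$ is entire, we cross only the poles of $F$.

* The pole at $1$ contributes $(t-1)K(\pm1)/\varphi$. This differs from $t/\varphi$ by at most $(K(1)-1)t/\varphi+\frac12$.
* At $0$, $F$ has at most a simple pole, with residue at most $1$ in modulus. It contributes at most $\log t\le X$.
* By (6), the zeros on the critical line contribute at most $1.007B(T)(\sqrt t+1)$.
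* For any other zero,
$$\Big|\frac{t^\rho-1}\rho\Big|=\Big|\int_1^ty^{\rho-1}dy\Big|\le t^b\min\Big(\frac1b,\frac2{|\gamma|}\Big),$$
and $t^b\le x^{b-1}\sqrt{xt}$. By (6), these zeros contribute at most $Z\sqrt{xt}$.

It remains to bound the two line integrals. Let $y=\operatorname{Im}s$ and $\eta=|y|/U$. On $\operatorname{Re}s=\frac32$ we have $|F(s)|\le-\frac{\zeta'}\zeta(\frac32)<1.51$ and $|K(\pm s)|\le4.1h(\eta)$.

On $\operatorname{Re}s=-\frac12$ we have $|K(\pm s)(t^s-1)|\le2.7h(\eta)$. The functional equation reads

$$
-\frac{L'}L(s,\chi)=\frac{L'}L(1-s,\bar\chi)+\log\frac{d_\chi}{2\pi}+\frac{\Gamma'}\Gamma(1-s)-\frac\pi2\cot\frac{\pi(s+\kappa)}2,
$$

and the cotangent has modulus $1$ on this line. By (2) and $qU\le x$,
$$|F(s)|\le\log\big(q(1+|y|)\big)+7\le X+\eta+7.$$

Since $h(\eta)\le\min(1,(3/\eta)^{16})$, the two integrals together contribute at most

$$
\frac{2.7}\pi\int_0^\infty(X+10+\eta)\,h(\eta)\min\Big(2,\frac1y\Big)dy
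\le(X+10)\Big(\frac{17}{16}+\log6U\Big)+4.
$$

This is at most $(X+10)(X+3)+4$.

Let $E(t)$ be either $\psi(t;q,a)-t/\varphi$ or $\theta(t;q,a)-t/\varphi$. Combine the estimates above with (1) and (7). As $(X+10)(X+3)+2X+5\le2X^2$, we obtain

$$
|E(t)|\le\delta\sqrt x\,(\sqrt t+1)+2X^2\qquad(1\le t\le x). \tag{8}
$$

Taking $t=x$ proves the proposition for $\psi$ and $\theta$.

**Step 3: passing to $\pi$.** Take $E(t)=\theta(t;q,a)-t/\varphi$ and $t_0=e^6$. Partial summation gives

$$
\pi(x;q,a)-\frac{\operatorname{Li}(x)}\varphi=C+\frac{E(x)}X+\int_{t_0}^x\frac{E(t)\,dt}{t\log^2t},
$$

where $C=\pi(t_0;q,a)-\operatorname{Li}(t_0)/\varphi-E(t_0)/6$. Trivially $|C|<t_0<X^2$. By (8), the right side is at most

$$
\delta\sqrt x\Big(\frac{\sqrt x}X+\int_6^X\frac{e^{u/2}}{u^2}\,du+\frac16\Big)+2X^2
$$

in modulus. The convex function $u/2-2\log u$ lies below its chord on $[6,X]$, whose slope is
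$$\frac12-\frac{2\log(X/6)}{X-6}>0.34.$$
So the integral is at most $2.95\sqrt x/X^2$. Also $\frac16<0.05\sqrt x/X^2$. The total is therefore at most $\delta x(X+3)/X^2+2X^2$, as required. ∎

## 4. Moduli up to $10^5$

We prove Theorem 2(a) and (b). In Proposition 5 take

$$
T=1+\max\Big(1,\frac{\sqrt x}{3\varphi}\Big),\qquad U=\frac{8000\,Y}q,\qquad\text{where } Y=\max(X,1250).
$$

Then $100\le U\le x/q$, and Lemma 4 applies with $Q=\sqrt x/3$.

**Zeros off the line.** By (P), these have $|\gamma|>H$, where $H=10^8/q\ge1000$. For such $\gamma$ we have $\operatorname{Re}\frac1{H-\rho}\ge\frac{H-1}{2\gamma^2}$. So Lemma 3 gives

$$
\langle\gamma^{-2}\rangle_{|\gamma|>H}\le\frac{2P(10^8)}{H-1}<\frac{17}H. \tag{9}
$$

For such a zero put $\tau=q|\gamma|>10^8$ and $m=9.65\log\tau$. By (M), $x^{b-1}\le e^{-X/m}$. We claim that

$$
XY^{16}e^{-X/m}\le(17m/e)^{17}.
$$

If $Y=X$, the right side is the maximum of $X^{17}e^{-X/m}$. If $Y=1250$, use $Xe^{-X/m}\le m/e$, together with $17m/e>1111$ and $(1250/1111)^{16}<17$.

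The function $m^{17}\tau^{-15}$ decreases for $\tau\ge10^8$, and $17m/e<1112$ at $\tau=10^8$. Hence

$$
X\,h\Big(\frac\gamma U\Big)x^{b-1}
\le10^7\Big(\frac{8000}\tau\Big)^{16}\Big(\frac{17m}e\Big)^{17}
\le10^7(8\cdot10^{-5})^{16}\,1112^{17}\,\frac H{|\gamma|}
<1.72\cdot10^{-7}\frac H{|\gamma|}.
$$

By (9), $XZ\le2.03\cdot2\cdot17\cdot1.72\cdot10^{-7}<1.2\cdot10^{-5}$. Thus $(X+3)Z<0.000014$.

**Conclusion.** We have $1.007/(8\pi)<0.0401$ and $3\cdot1.014+1.007\cdot3.1+1.43<7.6$. So Proposition 5 and Lemma 4 give

$$
\mathcal E(x)\le E_1+E_2+0.000014,
$$

where

$$
E_1=\frac{X+3}{\sqrt x}\Big(0.0401\log^2\frac x{81}+7.6\Big)+\frac{2X^4}x,
\qquad
E_2=\frac q\varphi\cdot\frac{1.35\,(X+3)}{8000\,Y}.
$$

The function $E_1$ decreases for $x\ge8\cdot10^9$. Since $q$ has at most six prime factors, $q/\varphi\le\prod_{p\le13}\frac p{p-1}<5.22$. Evaluating $E_1$ at the left endpoint of each range gives the following upper bounds.

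| Range | $E_1$ | $E_2$ | $\mathcal E(x)$ |
|---|---|---|---|
| $8\cdot10^9\le x\le10^{12}$ | $0.00619$ | $0.000031$ | $0.00624$ |
| $10^{12}\le x\le e^{40}$ | $0.00090$ | $0.000031$ | $0.00095$ |
| $x\ge e^{40}$ | $0.00001$ | $0.00089$ | $0.00092$ |

As $1/160=0.00625$, this proves (a) and (b). ∎

## 5. Moduli above $10^5$

The classical argument for real zeros [6, Ch. 14] suffices here, with only the trivial lower bound $1$ for class numbers.

**Lemma 6.** *Let $\chi$ be real and primitive of conductor $d>4\cdot10^5$. Every real zero $\beta$ of $L(s,\chi)$ satisfies*
$$1-\beta\ge\frac{12.5}{\sqrt d\log^2d}.$$

*Proof.* Suppose not. The class number formula [6, Ch. 6] gives $L(1,\chi)\ge\pi/\sqrt d$ for odd $\chi$, and $L(1,\chi)\ge\log(\sqrt d)/\sqrt d>\pi/\sqrt d$ for even $\chi$. So for some $\sigma\in(\beta,1)$,

$$
\frac\pi{\sqrt d}\le(1-\beta)\,|L'(\sigma,\chi)|. \tag{10}
$$

Put $N=\lfloor\sqrt d\log d\rfloor$ and $f(n)=n^{-\sigma}\log n$. The function $f$ decreases for $n\ge3$. The Pólya–Vinogradov inequality [6, Ch. 23] gives $|\sum_{3\le j\le n}\chi(j)|\le\min(n-2,N)$. By Abel summation,

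$$
|L'(\sigma,\chi)|\le f(2)+\sum_{n\ge3}\min(n-2,N)\big(f(n)-f(n+1)\big)=\sum_{n\le N+2}f(n).
$$

Put $M=d^{0.7}$. For $d>4\cdot10^5$ we have $N+2\le M$, and our supposition gives $M^{1-\beta}<1.002$. Comparison with an integral from $3$ onwards gives $\sum_{n\le M}\frac{\log n}n\le\frac12\log^2M+0.11$. Therefore

$$
|L'(\sigma,\chi)|\le1.002\,(0.245\log^2d+0.11)<\tfrac14\log^2d.
$$

Since $4\pi>12.5$, this contradicts (10). ∎

*Proof of Theorem 2(c).* Let $q>10^5$ and $X\ge X_0:=0.03\sqrt q\log^3q$. Then $X>14400$ and $q\le X^2$. By (RS), $\varphi\ge2q/\log q>17000$. Also $P(\varphi)\le\frac12\log q\le\log X$.

Apply Proposition 5 with $T=U=X$. The first term of $\delta$ contributes less than $2.37/\varphi<0.00014$ to the bound for $\mathcal E(x)$. By (4), $B(X)\le\frac43X\log X$. So the second term of $\delta$ and the term $2X^4/x$ together contribute less than $10^{-6}$.

Next consider a nonexceptional zero. If $|\gamma|\le X^2$, then (M) gives

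$$
x^{b-1}\le\exp\Big(-\frac X{38.6\log X}\Big)\le X^{-4},
$$

and $h(\gamma/X)\le\min(1,3X/|\gamma|)$. If $|\gamma|>X^2$, then
$$h(\gamma/X)\le\frac{3X}{|\gamma|}\Big(\frac3X\Big)^{15}\le\frac{3X}{|\gamma|}\,X^{-4}.$$
In both cases

$$
\min\Big(\frac1b,\frac2{|\gamma|}\Big)h\Big(\frac\gamma X\Big)x^{b-1}
\le X^{-4}\min\Big(2,\frac{6X}{\gamma^2}\Big)\le\frac{7X^{-3}}{1+\gamma^2}.
$$

By (3), these zeros contribute at most $15X^{-2}\log X<10^{-6}$ to $(X+3)Z$.

Finally, suppose there is an exceptional zero $\beta_0$. Then $\beta_0>0.99$, so it contributes at most $1.03Xe^{-(1-\beta_0)X}/\varphi$. By (P), its character has conductor greater than $4\cdot10^5$. Hence $q>4\cdot10^5$, and Lemma 6 gives

$$
1-\beta_0\ge\varepsilon:=\frac{12.5}{\sqrt q\log^2q}.
$$

Since $\varepsilon X_0=\frac38\log q>1$, the function $Xe^{-\varepsilon X}$ decreases for $X\ge X_0$. The contribution of $\beta_0$ is therefore at most

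$$
1.03\,X_0\,q^{-3/8}\,\frac{\log q}{2q}=0.01545\,\frac{\log^4q}{q^{7/8}}<0.0054,
$$

because $q^{-7/8}\log^4q$ is decreasing in this range and is less than $0.348$ at $q=4\cdot10^5$.

Adding the contributions gives $\mathcal E(x)<0.0056<1/160$. ∎

**Remark.** Under GRH, $Z=0$. Then (P), (M), Lemma 6 and both estimates of $Z$ can be deleted, and the rest of the proof is unchanged.
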